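# Categorification of multifusion rings is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract** We study the complexity of deciding whether a based ring is the Grothendieck ring of a multifusion category. The problem is shown to be NP-hard over every algebraically closed field, and also in the unitary setting. The proof uses rings built from arrangements of vector spaces over a finite field, for which the pentagon equations are solvable exactly when the arrangement can be realized by Lagrangian subspaces. The smallest cases are worked out explicitly.

**AMS Classification** 18M20; 68Q17, 51A50

## 1 Introduction and results

The *categorification problem* asks whether a given multiplication table is the fusion rule of a semisimple rigid monoidal category. We use the following terms.

A *multifusion ring* is a ring $R$ with a finite $\mathbb Z$-basis $B$ and nonnegative structure constants, subject to two conditions. The identity is a sum $\sum_{i\in I}1_i$ of basis elements. There is an anti-involution $x\mapsto x^*$ preserving $B$ such that, for $x,y\in B$, the coefficients of the $1_i$ in $xy$ add up to $\delta_{y,x^*}$. The basis then splits into subsets $B_{ij}\subset 1_iR1_j$. The case $|I|=1$ is that of fusion rings.

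The *corner* on a subset $J\subset I$ is the multifusion ring spanned by the $B_{ij}$ with $i,j\in J$.

A *categorification* of $R$ over an algebraically closed field $\Bbbk$ is a multifusion category $\mathcal M=\bigoplus\mathcal M_{ij}$ over $\Bbbk$ whose Grothendieck ring is isomorphic to $R$ as a based ring [ENO1, EGNO]. When all the $B_{ij}$ are nonempty, this amounts to a family of fusion categories $\mathcal M_{ii}$ with compatible Morita equivalences between them.

The problem is decidable, because the pentagon equations form a finite polynomial system. In practice one first applies necessary conditions that are quicker to check. Examples are the formal codegree test [O2], the Schur product criterion [LPW], the spectrum criteria of [LPRV] and, for several Morita equivalent categories, the multiplicative compatibility test of Grossman and Snyder [GS]. It is natural to ask whether some efficient test could be both necessary and sufficient. We know of no earlier hardness result for the problem.

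As input to an algorithm, a ring will be its full table of structure constants, written in unary.

**1.1 Theorem** (Hardness) *Fix an algebraically closed field $\Bbbk$ and an integer $c\ge1$. It is NP-hard to decide whether a multifusion ring has a categorification over $\Bbbk$. This remains true for rings in which*

(i) *every $1_iR1_i$ is the group ring of $(\mathbb Z/\ell)^4$, for a prime $\ell$ depending on the ring, and*

(ii) *every corner on at most $c$ indices has a categorification over $\Bbbk$.*

*It is also NP-hard to decide whether there is a unitary categorification, and whether there is a categorification over some algebraically closed field.*

So no polynomial-time criterion for multifusion rings is complete unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, non-categorifiability cannot always be certified by a short, efficiently checkable proof. The set $I$ grows with the input in our reduction, and we do not settle the corresponding question for fusion rings (see 7.2).

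The rings we use come from linear algebra. An *arrangement* $\mathcal L$ is a family of vector spaces $L_i$ over $\mathbb F_\ell$, glued to one another along subspaces. Section 2 gives the precise definition and attaches a multifusion ring $R(\mathcal L)$ to each admissible arrangement. A *realization* of $\mathcal L$ places the $L_i$ in one quadratic space as Lagrangian subspaces with exactly the prescribed intersections.

**1.2 Theorem** (Realization) *Let $\mathcal L$ be an admissible arrangement over $\mathbb F_\ell$. Then $R(\mathcal L)$ has a categorification over $\Bbbk$ if and only if $\operatorname{char}\Bbbk\neq\ell$ and $\mathcal L$ has a realization. In that case there is a unitary categorification over $\mathbb C$.*

The dictionary behind this theorem is known. Module categories over pointed fusion categories were classified by Ostrik [O1], and their description by Lagrangian subgroups is developed in [NN] and [ENO2]. What we need in addition is the exact amount of this geometry that the fusion rule records. It records how the Lagrangians meet, but it says nothing about the position of a Lagrangian that meets no other. A categorification has to find such a position, and that search is the source of the hardness.

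The simplest arrangement consists of $n\ge 2$ spaces of even dimension $m$, any two of which meet only in $0$. Write $T_\ell(m,n)$ for its ring.

**1.3 Theorem** (Transversal rings) *Suppose $\operatorname{char}\Bbbk\ne\ell$. If $T_\ell(m,n)$ has a categorification over $\Bbbk$, then $n\le \ell^{m-1}+1$. For $m=2$ and $m=4$ the converse holds.*

Section 3 presents these examples, and section 4 proves Theorem 1.2. Section 5 constructs arrangements that confine a transversal Lagrangian to a prescribed list. Section 6 encodes a graph in such a list and proves Theorem 1.1. Section 7 comments on upper bounds and on fusion rings.

## 2 Notation for arrangements and their fusion rules

Throughout, $\ell$ is an odd prime, $F=\mathbb F_\ell$, and $m\geq2$ is even. The symbol $\zeta$ denotes a fixed primitive $\ell$-th root of unity, in $\mathbb C$ or in a field of characteristic other than $\ell$.

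### 2.1 Arrangements

An *arrangement of dimension $m$* is a finite family $(L_i)_{i\in I}$, with $|I|\ge2$, of $m$-dimensional $F$-vector spaces contained in a common set. We require:

(a) Each $L_{ij}=L_i\cap L_j$ is an even-dimensional subspace of both $L_i$ and $L_j$, and their linear structures agree on it.

(b) There is an index $o$ with $L_{oj}=0$ for all $j\ne o$.

Any index as in (b) is called a *pole*. Put $L_{ijk}=L_i\cap L_j\cap L_k$ and
$$d_{ij}=[L_i:L_{ij}]^{1/2},\qquad N_{ijk}=\ell^{-m}\,d_{ij}\,d_{jk}\,d_{ik}\,|L_{ijk}|.$$
The arrangement is *admissible* if every $N_{ijk}$ is an integer.

The number $N_{ijk}$ is symmetric in its indices, and equals $1$ if two of them coincide. If $o$ is a pole and $j,k\ne o$, then $N_{ojk}=d_{jk}$. So admissibility only has to be checked on triples containing no pole.

### 2.2 The ring $R(\mathcal L)$

The basis $B_{ij}$ consists of symbols $x_{ij}^a$, one for each linear functional $a\in L_{ij}^*$. Products with mismatched indices are zero, and
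$$x_{ij}^a\,x_{jk}^b=N_{ijk}\sum_e x_{ik}^e.\tag{1}$$
The sum runs over those $e\in L_{ik}^*$ that agree with $a+b$ on $L_{ijk}$.

To see that this is associative, represent $x_{ij}^a$ by a matrix of functions on $\bigcup L_i$. Its only nonzero entry is in position $(i,j)$, and that entry equals $d_{ij}\zeta^{a}$ on $L_{ij}$ and $0$ elsewhere. These matrices are linearly independent, and they satisfy (1) by orthogonality of characters.

Set $1_i=x_{ii}^0$ and $(x_{ij}^a)^*=x_{ji}^{-a}$. Since $N_{iji}=1$, an admissible arrangement gives a multifusion ring $R(\mathcal L)$. Its corner at $i$ is the group ring of $L_i^*$.

We will use the following cases of (1). For $a\in L_i^*$ and $b\in L_j^*$, restricted to $L_{ij}$ where necessary,
$$x_{ii}^a\,x_{ij}^e=x_{ij}^{a+e},\qquad x_{ij}^e\,x_{jj}^b=x_{ij}^{e+b}.\tag{2}$$
If $o$ is a pole and $i,j\neq o$, then $B_{oi}$ and $B_{io}$ each have a single element, and
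$$x_{oi}\,x_{ij}^e=d_{ij}\,x_{oj},\qquad x_{oi}\,x_{io}=\sum_{a}x_{oo}^a,\qquad x_{io}\,x_{oj}=d_{ij}\sum_e x_{ij}^e.\tag{3}$$

### 2.3 Realizations

Let $Q$ be a nondegenerate quadratic space of dimension $2m$ over $F$. A *Lagrangian* is an $m$-dimensional subspace on which the quadratic form vanishes. Two Lagrangians are *transversal* if they meet only in $0$.

A *realization* of $\mathcal L$ consists of Lagrangians $L_i'\subset Q$ and linear isomorphisms $f_i\colon L_i\to L_i'$ such that
$$f_i=f_j\ \text{ on } L_{ij},\qquad f_i(L_{ij})=L_i'\cap L_j'.$$

Given one Lagrangian in $Q$, we may write $Q=G\oplus G^*$ with $q(v,\xi)=\xi(v)$, so that the given Lagrangian is $G^*$. The Lagrangians transversal to $G^*$ are the graphs
$$\Gamma_\varphi=\{(v,\varphi(v,\cdot)):v\in G\}$$
of the alternating forms $\varphi$ on $G$. Projection to $G$ identifies $\Gamma_\varphi\cap\Gamma_{\varphi'}$ with the radical $\operatorname{rad}(\varphi-\varphi')$.

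### 2.4 Projective representations

Let $G=F^m$ and $\operatorname{char}\Bbbk\ne\ell$. We recall the standard facts. Every $\Bbbk^\times$-valued 2-cocycle on $G$ is cohomologous to $\zeta^{\varphi/2}$ for a unique alternating form $\varphi$. Write $\operatorname{Rep}_\varphi G$ for the category of projective representations with this cocycle. It is semisimple.

For each $a\in(\operatorname{rad}\varphi)^*$ there is exactly one simple object on which $\operatorname{rad}\varphi$ acts by $\zeta^a$, and these are all the simple objects. Each has dimension $[G:\operatorname{rad}\varphi]^{1/2}$. Tensoring with the character $\zeta^b$ of $G$ adds the restriction of $b$ to the label $a$.

## 3 Examples and results for small $m$

In $T_\ell(m,n)$ there is a group $A_i\cong F^m$ of invertible elements at each index, and a single element $x_{ij}$ for each pair $i\ne j$. For distinct $i,j,k$ the fusion rule is
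$$a\,x_{ij}=x_{ij}=x_{ij}\,b\quad(a\in A_i,\ b\in A_j),\qquad x_{ij}x_{ji}=\sum_{a\in A_i}a,\qquad x_{ij}x_{jk}=\ell^{m/2}x_{ik}.$$

### 3.1 Proof of Theorem 1.3

We assume Theorem 1.2. By 2.3, a categorification exists exactly when there are $n-1$ alternating forms $\varphi_i$ on $F^m$ whose pairwise differences are nondegenerate. Fix $v\ne0$. The functionals $\varphi_i(v,\cdot)$ are then distinct, and they all vanish at $v$. Hence $n-1\le\ell^{m-1}$.

For $m=2$, the $\ell$ multiples of the determinant form attain the bound.

For $m=4$, Conway, Kleidman and Wilson [CKW] proved that the hyperbolic quadric in $F^8$ has an ovoid for every prime $\ell$. An ovoid is a set of $\ell^3+1$ pairwise nonorthogonal singular points. Triality carries it to a set of $\ell^3+1$ pairwise transversal Lagrangians. $\square$

### 3.2 Example: $m=2$, $\ell=3$

The ring $T_3(2,5)$ has rank $65$ and has no categorification over any algebraically closed field. Each of its proper corners has a unitary categorification. The same holds for $T_\ell(2,\ell+2)$ for every odd prime $\ell$. So the size of the smallest obstructed corner is unbounded.

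Here the obstruction is a count: there are too few forms to go around. When $m=4$, two distinct forms can have a degenerate difference. Sections 5 and 6 use this to replace the count by the independent set problem.

## 4 Pentagon equations and proof of Theorem 1.2

Fix a pole $o$.

**4.1 Proposition** *If an arrangement $\mathcal L$ has a realization, then it is admissible, and $R(\mathcal L)$ has a categorification over every $\Bbbk$ of characteristic other than $\ell$. Over $\mathbb C$ the categorification can be taken unitary.*

**Proof** Choose coordinates with $L_o'=G^*$, so that $L_i'=\Gamma_{\varphi_i}$ for $i\ne o$. This identifies $L_o^*$ with $G$. For $i,j\neq o$ it identifies $L_{ij}$ with $\operatorname{rad}(\varphi_i-\varphi_j)$, compatibly with triple intersections.

In the category $\operatorname{Vec}_G$, let $A_o$ be the unit object. For $i\neq o$, let $A_i$ be the twisted group algebra with multiplication $t_vt_w=\zeta^{\varphi_i(v,w)/2}t_{v+w}$. Let $\mathcal M_{ij}$ be the category of $A_i$–$A_j$-bimodules in $\operatorname{Vec}_G$. The algebras are separable, so $\bigoplus\mathcal M_{ij}$ is a multifusion category [EGNO, Chapter 7]. Over $\mathbb C$ the cocycles have modulus one, and the construction is unitary.

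Suppose $i,j\ne o$. A bimodule $M$ is determined by its degree zero part $M_0$, on which $v\in G$ acts by $y\mapsto t_v\,y\,t_v^{-1}$. This gives an equivalence
$$\mathcal M_{ij}\simeq\operatorname{Rep}_{\varphi_i-\varphi_j}G,$$
under which the tensor product of bimodules becomes the tensor product of representations. By 2.4 the simple objects are representations $V_{ij}^a$ of dimension $d_{ij}$, with $a\in L_{ij}^*$.

Now let $i,j,k\ne o$. The subgroup $L_{ijk}$ acts on $V_{ij}^a\otimes V_{jk}^b$ by $\zeta^{a+b}$. So only the labels $e$ appearing in (1) can occur in this product.

A functional on $G$ that vanishes on $L_{ijk}=L_{ij}\cap L_{jk}$ is the sum of one vanishing on $L_{ij}$ and one vanishing on $L_{jk}$. Tensoring with the corresponding character therefore preserves the isomorphism class of $V_{ij}^a\otimes V_{jk}^b$. These characters permute the labels $e$ transitively, so all the labels occur with the same multiplicity. Counting dimensions, that multiplicity is
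$$\frac{d_{ij}d_{jk}}{d_{ik}\,[L_{ik}:L_{ijk}]}=N_{ijk}.$$
In particular $N_{ijk}$ is an integer.

It remains to check the products involving $o$. We have $\mathcal M_{oo}=\operatorname{Vec}_G$. Each of $\mathcal M_{oi}$ and $\mathcal M_{io}$ has the single simple object $A_i$, which is fixed by all invertible objects. An $A_i$–$A_j$-bimodule $M$ is free of rank $\dim M_0$ as a right module, and $A_i=\bigoplus_{v\in G}\Bbbk t_v$ in $\operatorname{Vec}_G$. These facts give the first two rules in (3). The remaining rules follow by duality and Frobenius reciprocity. $\square$

For the converse, let $\mathcal M$ be any categorification of $R(\mathcal L)$ over $\Bbbk$. Put $G=L_o^*$, and write $\delta_v$, $v\in G$, for the simple objects of $\mathcal M_{oo}$. For $i\ne o$ let $X_i$ be the simple object of $\mathcal M_{oi}$.

### 4.2 The pentagon for $\delta_u,\delta_v,\delta_w,X_i$

The associator of $\mathcal M_{oo}$ is a 3-cocycle $\omega$ on $G$. Choose isomorphisms $s_v^i\colon\delta_v\otimes X_i\to X_i$. Suppressing associators, we have
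$$s^i_v\circ(1\otimes s^i_w)=c_i(v,w)\,s^i_{v+w}$$
for some scalars $c_i(v,w)\in\Bbbk^\times$.

The pentagon equation for $\delta_u,\delta_v,\delta_w,X_i$ says that the coboundary of $c_i$ is $\omega^{\pm1}$, the sign depending on conventions. Since there is at least one $i\ne o$, we can choose the isomorphisms $\delta_v\otimes\delta_w\cong\delta_{v+w}$ so that $\omega=1$. Every $c_i$ is then a 2-cocycle.

For $i,j\neq o$ and $V\in\mathcal M_{ij}$, define
$$\Phi(V)=\operatorname{Hom}(X_j,X_i\otimes V),\qquad \rho(v)h=(s_v^i\otimes1)\circ(1\otimes h)\circ(s_v^j)^{-1}.$$
Then $\rho$ is a projective representation of $G$ with cocycle $c_i/c_j$.

The object $X_i\otimes V$ is a direct sum of copies of $X_j$. So for $V'\in\mathcal M_{jk}$ with $k\ne o$, the map $h\otimes h'\mapsto(h\otimes1)\circ h'$ is an isomorphism of projective representations
$$\Phi(V)\otimes\Phi(V')\cong\Phi(V\otimes V').\tag{4}$$

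**4.3 Lemma** *The functor $\Phi$ is an equivalence from $\mathcal M_{ij}$ to the category of projective representations of $G$ with cocycle $c_i/c_j$. Moreover $\operatorname{char}\Bbbk\ne\ell$.*

**Proof** By (3), $\Phi$ is nonzero on every simple object, so it is faithful. Let $Y=X_i^*\otimes X_j$. Again by (3), $Y$ contains every simple object of $\mathcal M_{ij}$, and
$$\dim\operatorname{End}(Y)=|L_{ij}|\,d_{ij}^2=|G|.$$
Since $X_i\otimes X_i^*\cong\bigoplus_w\delta_w$, we have
$$\Phi(Y)=\bigoplus_{w\in G}\operatorname{Hom}(X_j,\delta_w\otimes X_j).$$
The summands are lines, and $\rho(v)$ carries the line indexed by $w$ to the line indexed by $v+w$. So $\Phi(Y)$ is a free module of rank one over the twisted group algebra, and its endomorphism algebra has dimension $|G|$.

The injective map $\operatorname{End}(Y)\to\operatorname{End}_G(\Phi(Y))$ is therefore bijective. It follows that the twisted group algebra is semisimple and that $\Phi$ is an equivalence. Taking $i=j$ shows that $\Bbbk[G]$ is semisimple, so $\operatorname{char}\Bbbk\neq\ell$. $\square$

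### 4.4 Proof of Theorem 1.2

Proposition 4.1 gives sufficiency and the statement about unitarity. For necessity we continue with $\mathcal M$. By 4.3 and 2.4, we can rescale the $s_v^i$ so that $c_i=\zeta^{\varphi_i/2}$ with $\varphi_i$ alternating.

By 4.3 and (4), $\Phi$ identifies the group $B_{ii}\cong L_i^*$ with the character group of $G$. So there is a linear isomorphism $g_i\colon L_i\to G$ such that $\Phi(x_{ii}^a)$ is the character $\zeta^{a\circ g_i^{-1}}$.

Fix $i,j\ne o$ and a simple object $V\in\mathcal M_{ij}$. We compute the subspace
$$\{(a,b)\in L_i^*\times L_j^*\ :\ x_{ii}^a\otimes V\cong V\otimes x_{jj}^b\}$$
in two ways. By (2), it consists of the pairs with $a=b$ on $L_{ij}$. By (4) and 2.4, it consists of the pairs with $a\circ g_i^{-1}=b\circ g_j^{-1}$ on $\operatorname{rad}(\varphi_i-\varphi_j)$. Taking annihilators in $L_i\times L_j$ gives
$$\{(y,-y):y\in L_{ij}\}=\{(g_i^{-1}v,-g_j^{-1}v):v\in\operatorname{rad}(\varphi_i-\varphi_j)\}.$$
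Thus $g_i=g_j$ on $L_{ij}$, and $g_i(L_{ij})=\operatorname{rad}(\varphi_i-\varphi_j)$.

Define $f_i\colon L_i\to\Gamma_{\varphi_i}$ by $f_i(y)=(g_iy,\varphi_i(g_iy,\cdot))$, and let $f_o$ be any isomorphism from $L_o$ onto $G^*$. By 2.3 these maps form a realization. $\square$

## 5 Frames when $m=4$

From now on $E=F^4$ and $Q=E\oplus E^*$, with $q(v,\xi)=\xi(v)$. The word *form* means an alternating form on $E$. A form $a$ is degenerate exactly when its Pfaffian
$$\operatorname{Pf}(a)=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}$$
vanishes. Call two forms *apart* if their difference is nondegenerate. Call them *adjacent* if they are distinct and not apart.

If $b$ has rank two, then
$$\operatorname{Pf}(a+xb)=\operatorname{Pf}(a)+x\,\beta(a,b)\qquad(x\in F),$$
where $\beta$ is the bilinear polarization of $\operatorname{Pf}$. We will repeatedly use the fact that a vector space over $F$ is not the union of fewer than $\ell$ proper subspaces.

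**5.1 Lemma** *Given fewer than $\ell$ nonzero forms, there is a form $b$ of rank two such that $\beta(a,b)\ne0$ for each given form $a$.*

**Proof** Choose $v\neq0$ outside all the radicals. Then choose $w\notin Fv$ with $a(v,w)\ne0$ for each $a$. Extend $e_1=v$, $e_2=w$ to a basis of $E$, and put $b=e_3^*\wedge e_4^*$. In this basis $\beta(a,b)=a(v,w)$. A change of basis multiplies $\operatorname{Pf}$, and hence $\beta$, by a nonzero scalar. $\square$

### 5.2 The frame of a set of forms

Let $S$ be a nonempty set of nondegenerate forms with $2|S|<\ell$.

Call a plane $P\subset E$ *good* if every $s\in S$ has nonzero restriction to $P$. Call a form $\psi$ *good* if it is apart from every $s\in S$ and is not a scalar multiple of any $s\in S$. The *frame* $\mathcal F(S)$ consists of the following Lagrangians of $Q$:
$$E,\qquad E^*,\qquad P\oplus P^\perp\quad(P\text{ good}),\qquad \Gamma_\psi\quad(\psi\text{ good}).$$
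Here $P^\perp\subset E^*$ is the annihilator of $P$.

Every member of the frame is transversal to $\Gamma_s$ for every $s\in S$. For $P\oplus P^\perp$ this holds because $s$ is nondegenerate on $P$, and the other cases are immediate. By 2.3, it follows that any two members of the frame meet in even dimension.

For $n\ge1$, let $\mathcal L(S,n)$ be the arrangement obtained from $\mathcal F(S)$ by adjoining $n$ abstract 4-dimensional spaces. Each new space meets every other member only in $0$, so it is a pole.

The arrangement $\mathcal L(S,1)$ is realized by sending the pole to some $\Gamma_s$, so it is admissible by 4.1. By the last remark of 2.1, $\mathcal L(S,n)$ is then admissible for every $n$, whether or not it has a realization.

We will show that the frame can be realized in only one way. This is a partial version of the classical theorems that recover a geometry of isotropic subspaces from its incidences [C], and we prove it directly. Say that a vector of $Q$ is *covered* if it lies in $P\oplus P^\perp$ for some good plane $P$.

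**5.3 Lemma** *Suppose that $v\ne0$, that $\xi(v)=0$, and that $\xi$ is not a nonzero multiple of $s(v,\cdot)$ for any $s\in S$. Then $(v,\xi)$ is covered.*

**Proof** Each functional $s(v,\cdot)$ is nonzero, and by hypothesis it does not vanish on all of $\ker\xi$. Choose $w\in\ker\xi$ with $s(v,w)\ne0$ for all $s\in S$. The plane $P$ spanned by $v$ and $w$ is good, and $\xi\in P^\perp$. $\square$

**5.4 Lemma** *If $\psi$ is good, then $\Gamma_\psi$ is spanned by covered vectors.*

**Proof** By 5.3, the vector $(v,\psi(v,\cdot))$ is covered unless $v=0$ or $v\in\operatorname{rad}(\psi-ts)$ for some $s\in S$ and $t\in F$.

Each form $\psi-ts$ is nonzero, so its radical has dimension at most two. For a given $s$, the polynomial $\operatorname{Pf}(\psi-ts)$ in $t$ has degree two, so the radical is nonzero for at most two values of $t$. Hence at most $1+2|S|\ell^2\le\ell^3$ vectors $v$ are excluded.

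More than $\ell^3$ vectors remain. They cannot lie in a hyperplane, so they span $E$. $\square$

**5.5 Proposition** (Rigidity) *Let $(f_L)$ be a realization of $\mathcal L(S,n)$ in $(Q',q')$. There is a linear isomorphism $f\colon Q\to Q'$ that restricts to $f_L$ on every $L\in\mathcal F(S)$, and $q'\circ f$ is a nonzero multiple of $q$.*

**Proof** The images of $E$ and $E^*$ are transversal, so $f=f_E\oplus f_{E^*}$ is an isomorphism.

A member $L=P\oplus P^\perp$ of the frame is spanned by its intersections with $E$ and $E^*$. Hence $f_L=f$ on $L$. If instead $L=\Gamma_\psi$, it follows that $f_L$ agrees with $f$ on every covered vector of $L$. By 5.4 it agrees with $f$ on all of $L$.

The quadratic form $q'\circ f$ vanishes on $E$ and on $E^*$. It is therefore given by $(v,\xi)\mapsto\xi(Dv)$ for some linear map $D\colon E\to E$. It also vanishes on every covered vector.

Fix $v\ne0$. By 5.3, $\xi(Dv)=0$ for all $\xi$ in the 3-dimensional space $v^\perp$ outside at most $|S|$ lines. These $\xi$ number more than $\ell^2$, so they span $v^\perp$. Hence $Dv\in Fv$ for every $v$, and $D$ is a scalar. The scalar is nonzero because $q'$ is nondegenerate. $\square$

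**5.6 Proposition** *The Lagrangians of $Q$ that are transversal to every member of $\mathcal F(S)$ are exactly the $\Gamma_s$ with $s\in S$.*

**Proof** The $\Gamma_s$ have this property by 5.2. Any Lagrangian with the property is transversal to $E^*$, so it is a graph $\Gamma_\varphi$. Suppose $\varphi\notin S$.

Apply 5.1 to the forms $\varphi-s$, $s\in S$, and consider the line of forms $\psi_x=\varphi+xb$. Fix $s\in S$. Exactly one value of $x$ makes $\operatorname{Pf}(\psi_x-s)$ vanish. At most one value makes $\psi_x$ a multiple of $s$, since $b$ is not a multiple of $s$.

As $2|S|<\ell$, some $\psi_x$ is good. But $\psi_x-\varphi=xb$ is degenerate, so $\Gamma_\varphi$ meets the member $\Gamma_{\psi_x}$ of the frame nontrivially. This is a contradiction. $\square$

**5.7 Theorem** *The arrangement $\mathcal L(S,n)$ has a realization if and only if $S$ contains $n$ forms that are pairwise apart.*

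**Proof** Given such forms, leave the frame in place and send the $n$ new spaces to their graphs.

Conversely, take a realization, and pull the images of the $n$ new spaces back to $Q$ by the map $f$ of 5.5. We obtain $n$ pairwise transversal Lagrangians, each transversal to the whole frame. By 5.6 they are the graphs of $n$ members of $S$, and these forms are pairwise apart. $\square$

## 6 Graphs that occur among the forms

By 5.7 and 1.2, the ring $R(\mathcal L(S,n))$ has a categorification exactly when the adjacency graph on $S$ has an independent set of size $n$ (provided $\operatorname{char}\Bbbk\neq\ell$). We now show that enough graphs arise in this way.

**6.1 Lemma** *Let $U$ be a set of fewer than $\ell$ forms.*

(i) *There is a form that is apart from every member of $U$.*

(ii) *Given $u\in U$, there is a form adjacent to $u$ and apart from the rest of $U$.*

(iii) *Given $u,u'\in U$ that are apart, there is a form adjacent to both and apart from the rest of $U$.*

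**Proof** (i) Choose a form $y\notin U$, and apply 5.1 to the forms $y-t$, $t\in U$. Each $t$ rules out one point of the line $y+Fb$, so some point remains.

(ii) Apply 5.1 to the forms $u-t$, $t\in U\setminus\{u\}$. Each such $t$ rules out one point of the line $u+Fb$, and we also discard $u$ itself. Any remaining point will do.

(iii) For $t\in U\setminus\{u,u'\}$ put
$$a_t=\operatorname{Pf}(u-t)\,(u-u')-\operatorname{Pf}(u-u')\,(u-t).$$
If $a_t=0$, then $u-t=\lambda(u-u')$ with $\lambda=\operatorname{Pf}(u-t)/\operatorname{Pf}(u-u')$. Taking Pfaffians gives $\lambda=\lambda^2$, so $t=u$ or $t=u'$. Hence every $a_t$ is nonzero.

Apply 5.1 to $u-u'$ together with the $a_t$, and set
$$y=u+xb,\qquad x=-\frac{\operatorname{Pf}(u-u')}{\beta(u-u',b)}\neq0.$$
Then $y$ is adjacent to $u$. Also $\operatorname{Pf}(y-u')=0$, and $y\ne u'$ because $u'$ is apart from $u$. For every other $t\in U$,
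$$\operatorname{Pf}(y-t)=\operatorname{Pf}(u-t)+x\,\beta(u-t,b)=\frac{\beta(a_t,b)}{\beta(u-u',b)}\ne0.\qquad\square$$

For a simple graph $\mathcal G$, let $\mathcal G'$ be the graph obtained by replacing each edge with a path of length three. Write $\alpha$ for the independence number.

**6.2 Proposition** *Suppose $\mathcal G'$ has $N\ge1$ vertices and $\ell>2N$. There is a set $S$ of nondegenerate forms whose adjacency graph is $\mathcal G'$, and it can be found in time polynomial in $\ell$.*

**Proof** Start with $U=\{0\}$. Use 6.1(i) to add one form for each vertex of $\mathcal G$.

Then treat the edges in turn. Suppose the ends of an edge are represented by $u$ and $u'$. Use 6.1(ii) to add a form $y$ adjacent only to $u$. This form is apart from $u'$, so 6.1(iii) lets us add a form adjacent only to $y$ and $u'$.

At every stage $|U|\le N+1<\ell$. Every added form is apart from $0$, and hence is nondegenerate. Take $S=U\setminus\{0\}$. Each step can be carried out by searching through the $\ell^6$ forms. $\square$

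The next observation is due to Poljak [P].

**6.3 Lemma** *If $\mathcal G$ has $r$ edges, then $\alpha(\mathcal G')=\alpha(\mathcal G)+r$.*

**Proof** An independent set of $\mathcal G$ can be enlarged by one interior vertex from each path.

Conversely, suppose an independent set of $\mathcal G'$ contains both ends of a path. It then contains neither interior vertex, and we can exchange one end for its interior neighbour. After finitely many exchanges, the original vertices in the set are independent in $\mathcal G$, and each path contributes at most one further vertex. $\square$

### 6.4 Proof of Theorem 1.1

Deciding whether $\alpha(\mathcal G)\ge h$, for a graph $\mathcal G$ and an integer $h$, is NP-complete [Ka]. We may assume that $h$ lies between $1$ and the number of vertices. After adding $c$ isolated vertices and increasing $h$ by $c$, we may also assume that $\alpha(\mathcal G)\ge c$.

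Let $r$ be the number of edges of $\mathcal G$, and $N$ the number of vertices of $\mathcal G'$. Let $\ell$ be the least prime that exceeds both $2N$ and $\operatorname{char}\Bbbk$. Since $\Bbbk$ is fixed, Bertrand's postulate gives $\ell=O(N)$. Construct $S$ as in 6.2, and put
$$R=R(\mathcal L(S,h+r)).$$
This is a multifusion ring by 5.2, and it satisfies (i).

The frame has $O(\ell^6)$ members, which can be listed by exhaustive search. Each $B_{ij}$ has at most $\ell^4$ elements, and the structure constants are bounded by $\ell^4$. Formula (1) therefore produces the full table of $R$ in time polynomial in $N$. No knowledge of an independent set is needed to write it down.

By 1.2, 5.7, 6.2 and 6.3, in that order,
$$
\begin{aligned}
R\text{ has a categorification over }\Bbbk
&\iff \mathcal L(S,h+r)\text{ has a realization}\\
&\iff S\text{ contains }h+r\text{ pairwise apart forms}\\
&\iff \alpha(\mathcal G')\ge h+r\\
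&\iff \alpha(\mathcal G)\ge h.
\end{aligned}
$$

A corner of $R$ on at most $c$ indices involves at most $c$ of the adjoined poles. It is therefore isomorphic to a corner of $R(\mathcal L(S,c))$. That ring has a categorification because $\alpha(\mathcal G')\ge c$, and this proves (ii).

Finally, by 1.2 the existence of a realization is also equivalent to the existence of a unitary categorification, and to the existence of a categorification over some algebraically closed field. The same reduction proves the last two assertions of the theorem. $\square$

## 7 Further remarks

### 7.1 Upper bounds

A realization is a list of matrices over $F$, and it can be checked in polynomial time. So, given an admissible arrangement $\mathcal L$, deciding whether $R(\mathcal L)$ has a categorification over $\mathbb C$ is NP-complete.

For a general multifusion ring, the pentagon, unit, invertibility and duality axioms form a polynomial system over $\mathbb Z$ whose size is polynomial in the unary table. Koiran [Ko] proved, assuming the generalized Riemann hypothesis, that solvability of such systems over $\mathbb C$ lies in the second level of the polynomial hierarchy. Under that hypothesis, categorification over $\mathbb C$ is thus NP-hard and lies in the second level.

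### 7.2 Fusion rings

Our reduction stores one unknown form at each pole, so it needs many summands of the unit. The obvious way to merge the unknowns into one fusion category is a Deligne product, and this makes the rank exponential in their number. Whether categorification of fusion rings can be decided in polynomial time remains open.

## References

[C] W-L Chow, *On the geometry of algebraic homogeneous spaces*, Ann. of Math. 50 (1949), 32–67

[CKW] J H Conway, P B Kleidman, R A Wilson, *New families of ovoids in $O_8^+$*, Geom. Dedicata 26 (1988), 157–170

[EGNO] P Etingof, S Gelaki, D Nikshych, V Ostrik, *Tensor Categories*, Mathematical Surveys and Monographs 205, American Mathematical Society (2015)

[ENO1] P Etingof, D Nikshych, V Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642

[ENO2] P Etingof, D Nikshych, V Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010), 209–273

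[GS] P Grossman, N Snyder, *The Brauer–Picard group of the Asaeda–Haagerup fusion categories*, Trans. Amer. Math. Soc. 368 (2016), 2289–2331

[Ka] R M Karp, *Reducibility among combinatorial problems*, in: Complexity of Computer Computations, Plenum (1972), 85–103

[Ko] P Koiran, *Hilbert's Nullstellensatz is in the polynomial hierarchy*, J. Complexity 12 (1996), 273–286

[LPRV] Z Liu, S Palcoux, Y Ren, G Vercleyen, *Triangular prism equations and categorification*, arXiv:2203.06522

[LPW] Z Liu, S Palcoux, J Wu, *Fusion bialgebras and Fourier analysis*, arXiv:1910.12059

[NN] D Naidu, D Nikshych, *Lagrangian subcategories and braided tensor equivalences of twisted quantum doubles of finite groups*, Comm. Math. Phys. 279 (2008), 845–872

[O1] V Ostrik, *Module categories over the Drinfeld double of a finite group*, Int. Math. Res. Not. (2003), no. 27, 1507–1520

[O2] V Ostrik, *On formal codegrees of fusion categories*, Math. Res. Lett. 16 (2009), 895–901

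[P] S Poljak, *A note on stable sets and colorings of graphs*, Comment. Math. Univ. Carolinae 15 (1974), 307–309
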